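\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Minimal fibers and hyperbolic $3$-manifolds of bounded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farre and Vargas Pallete showed that the maximum principal curvature of a least area fiber stays bounded away from one along certain sequences of hyperbolic mapping tori that drill out a curve. We give an elementary proof, which applies to all embedded minimal fibers once the genus and the volume are bounded.
\end{abstract}
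\maketitle

\section{Introduction}

A closed surface in a complete hyperbolic $3$-manifold is quasi-Fuchsian if its principal curvatures lie in $(-1,1)$ \cite{Uhl,Eps}. The fiber of a hyperbolic mapping torus is never quasi-Fuchsian, so a minimal surface homotopic to it has a principal curvature of at least one somewhere. It is natural to ask when this bound can be improved by a definite amount.

Breslin \cite{Bre} improved it for fibers of bounded genus in manifolds with injectivity radius bounded below, and Huang and Lowe \cite[Theorem C]{HL} extended this to doubly degenerate manifolds. In its current form their theorem also needs a bound on the injectivity radius. Farre and Vargas Pallete \cite{FVP} treated least area fibers along two kinds of sequences in which the injectivity radius tends to zero. The first consists of the mapping tori of $T_\alpha^k\circ\psi$, where $T_\alpha$ is the Dehn twist about a simple curve $\alpha$ that meets $\psi(\alpha)$ sufficiently many times. These are Dehn fillings of the finite volume manifold obtained by drilling out $\alpha$. The second consists of mapping tori converging geometrically to a finite volume manifold obtained by drilling out $\alpha$ and performing a large surgery on a curve $\beta$ that crosses $\alpha$.

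We give a simpler proof of both results, in a stronger form. All manifolds and surfaces are connected and oriented.

\begin{theorem}\label{thm:main}
For every $g\ge2$ and $V>0$ there is $\mu>1$ with the following property. Let $M$ be a closed hyperbolic $3$-manifold of volume at most $V$ that fibers over the circle with fiber of genus $g$. Then every embedded minimal surface homotopic to the fiber has a principal curvature of at least $\mu$ at some point.
\end{theorem}

The following consequence contains Theorems 1.1 and 1.2 of \cite{FVP}, whose precise forms are Theorems 4.2 and 4.4 there. It needs no hypothesis on intersection numbers and no second short curve.

\begin{cor}\label{cor:drill}
Let $M_k$ be closed hyperbolic mapping tori of a fixed surface. Suppose that they are Dehn fillings of one finite volume hyperbolic $3$-manifold, or that they converge geometrically to such a manifold. Then there is $\mu>1$ such that, for all $k$, every area minimizer in the homotopy class of the fiber of $M_k$ has maximum principal curvature at least $\mu$.
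\end{cor}

The main point of the proof is the way in which the fibration is used. The infinite cyclic cover of $M$ has closed geodesics arbitrarily far from the minimal surface. Take the homotopic geodesic on the surface, and look at it from its point farthest from the geodesic of the cover. In the limit one sees a geodesic of a minimal surface in $\HH^3$ that stays inside a horoball. If the principal curvatures are at most one in size, this forces a parabolic symmetry, and then the surface has no umbilic point. But a closed surface of genus $g\ge 2$ has umbilics, and the volume bound keeps them from escaping in the limit.

Several ingredients come from earlier work. The idea of finding horocycles on a limit surface is due to Farre and Vargas Pallete. We control short curves by making an embedded surface cross one of its own translates. This is the method of Collin, Hauswirth, Mazet and Rosenberg \cite[\S4.2]{CHMR} in cusps, and of Mazet and Rosenberg \cite[\S3]{MR} in tubes. The use of Cauchy data to produce a symmetry is taken from Nguyen, Schlenker and Seppi \cite[\S3.2]{NSS}. There it is one step in showing that a closed minimal surface with principal curvatures in $[-1,1]$ can be deformed to a surface with principal curvatures in $(-1,1)$. One could also deduce Corollary \ref{cor:drill} from that theorem together with the estimates of \cite{MR} or \cite[\S2]{FVP}.

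We use none of these results, and we prove the two statements we need directly. The horoball argument replaces the deformation theorem of \cite{NSS}. It also replaces the identification of the cusps of the limit group, the count of orthogonal intersections, and the construction of local minimizers in \cite{FVP}. Since we only need to bound the systole of the surface, the area comparisons in Margulis tubes are not needed either.

In Section \ref{sec:short} we bound the systole of an embedded minimal surface from below. Section \ref{sec:horoball} concerns geodesics that stay in a horoball. We prove Theorem \ref{thm:main} and Corollary \ref{cor:drill} in Section \ref{sec:tori}, and comment on the hypotheses in Section \ref{sec:further}.

\section{Embedded minimal surfaces and short curves}\label{sec:short}

We write $\pm\kappa$, with $\kappa\ge0$, for the principal curvatures of a minimal surface in a hyperbolic $3$-manifold. Its Gauss curvature is $-1-\kappa^2$. We first recall three standard facts.

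\subsection*{Diameter}
If a closed surface $F$ of nonpositive curvature has no closed geodesic shorter than $\sigma$, then
\begin{equation}\label{eq:diam}
\diam F\le \frac{4\Area(F)}{\pi\sigma}.
\end{equation}
Indeed, along a shortest path of length $\diam F$ one can center at least $(\diam F)/\sigma$ disjoint open disks of radius $\sigma/2$. Each is embedded and has area at least $\pi\sigma^2/4$.

\subsection*{Compactness}
We use the model $\HH^3=\{(z,t):z\in\CC,\ t>0\}$, with base point $o=(0,1)$. Let $P_n$ be complete simply connected minimal surfaces in $\HH^3$ with $\kappa\le2$, and let $c_n:\RR\to P_n$ be unit speed geodesics of $P_n$ with $c_n(0)=o$. Parametrize $P_n$ by $\RR^2$ using normal coordinates at $c_n(0)$, with $c_n$ as the first axis. The bound on $\kappa$ makes $P_n$ locally a graph of definite size, so elliptic estimates bound all derivatives of its second fundamental form (see \cite[\S4]{PR}). By Arzel\`a--Ascoli, a subsequence of the parametrizations converges smoothly on compact sets to a minimal immersion of $\RR^2$. We write $(P_n,c_n)\to(P,c)$, where $P$ is the limit immersed surface and $c:\RR\to P$ is the limit geodesic.

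\subsection*{Tubes}
The points at distance $r>0$ from a geodesic $L\subset\HH^3$ form a flat cylinder, with metric $\cosh^2r\,dx^2+\sinh^2r\,d\theta^2$ and principal curvatures $\tanh r$ and $\coth r$. The screw motions about $L$ act on it as the translations in $(x,\theta)$.

If $d(o,L)=r\ge 0$, a rotation about $o$ moves $L$ to the vertical line over $-\sinh r$. We call this \emph{standard position}. For $r>0$, the closed $r$-neighborhood of $L$ is then
\begin{equation}\label{eq:tube}
B_w=\{(z,t): t\ge|1+wz|\},\qquad w=1/\sinh r.
\end{equation}
We also allow $w=0$, in which case $B_w$ is a horoball. For every $w\ge0$, the translation of the flat surface $\partial B_w$ that takes $o$ to the point above $b\in\CC$ is induced by the isometry
\begin{equation}\label{eq:translation}
(z,t)\longmapsto\big((1+wb)z+b,\ |1+wb|\,t\big),
\end{equation}
which depends continuously on $w$ and $b$.

\medskip
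The next proposition is the only place where embeddedness and the volume bound are needed. Its proof adapts the crossing arguments of \cite{CHMR,MR}.

\begin{prop}\label{prop:systole}
For every $V>0$ there is $\sigma>0$ with the following property. If $\Sigma$ is a closed, embedded, $\pi_1$-injective minimal surface with $\kappa\le2$ in a closed hyperbolic $3$-manifold of volume at most $V$, then every closed geodesic of $\Sigma$ has length at least $\sigma$.
\end{prop}

\begin{proof}
Suppose that such surfaces $\Sigma_n\subset M_n=\HH^3/\Gamma_n$ have closed geodesics of lengths $\ell_n\to0$. Lift these to unit speed geodesics $c_n$ in components $P_n\subset\HH^3$ of the preimages of the $\Sigma_n$. By $\pi_1$-injectivity, $P_n$ is simply connected, and there is a loxodromic element $\gamma_n\in\Gamma_n$ preserving $P_n$ with $\gamma_nc_n(s)=c_n(s+\ell_n)$.

Conjugate so that $c_n(0)=o$ and the axis $L_n$ of $\gamma_n$ is in standard position. Along a subsequence, $(P_n,c_n)\to(P,c)$ and $r_n=d(o,L_n)\to r\in[0,\infty]$. The element $\gamma_n$ takes the tangent to $c_n$ and the normal to $P_n$ at $c_n(0)$ to those at $c_n(\ell_n)$, so $\gamma_n\to\mathrm{id}$.

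\medskip
\noindent\emph{Claim. If an isometry $a$ is a limit of screw motions $a_n$ about $L_n$, then $P$ and $aP$ have no point of transverse intersection.}
\medskip

Fix a Margulis constant $\epsilon<1$, and let $\Lambda_n$ be the stabilizer of $L_n$ in $\Gamma_n$. For large $n$, the points moved less than $\epsilon$ by some nontrivial element of $\Lambda_n$ form the open $R_n$-neighborhood of $L_n$, for some $R_n$. By the Margulis lemma, its quotient by $\Lambda_n$ is an embedded tube in $M_n$. Since $\gamma_n\to\mathrm{id}$, these neighborhoods contain larger and larger balls about $o$. Hence $R_n-r_n\to\infty$, and we may assume $R_n\ge1$.

Consider the flat torus which is the quotient by $\Lambda_n$ of the cylinder of radius $R_n$. Its area is $2\coth R_n$ times the volume of the tube, so it is at most $3V$. Its closed geodesics have length at least $\epsilon$: meridians have length $2\pi\sinh R_n$, and for the others this follows from the definition of $R_n$. By \eqref{eq:diam}, its diameter is at most $D=12V/(\pi\epsilon)$.

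There is therefore $h_n\in\Lambda_n$ such that $h_n^{-1}a_n$ translates the cylinder of radius $R_n$ by a vector of length at most $D$. This screw motion moves each point of the unit ball about $o$ by at most
\[
D\,\frac{\cosh(r_n+1)}{\sinh R_n},
\]
which tends to zero. So $h_n\to a$. A transverse intersection of $P$ and $aP$ would now give one of $P_n$ and $h_nP_n$ for large $n$. These surfaces are equal or disjoint, because $\Sigma_n$ is embedded. This proves the claim.

\medskip
It remains to find an isometry $a$ that violates the claim. Suppose first that $r=0$. Then $L_n$ converges to the vertical line $L$ through $o$. As $c_n$ stays within $r_n+\ell_n$ of $L_n$, the curve $c$ parametrizes $L$. The rotation $a$ by $\pi/2$ about $L$ takes $P$ to a surface orthogonal to $P$ along $L$, contrary to the claim.

Suppose now that $r>0$. Put $w_n=1/\sinh r_n$, $w=\lim w_n$ and $T=\partial B_w$. By \eqref{eq:translation}, for each $s\in\RR$ the powers $\gamma_n^{\lfloor s/\ell_n\rfloor}$ converge to a translation of $T$, and this translation shifts $c$ by $s$. So $c$ lies in $T$ and is a geodesic of its flat metric. Since the second fundamental form of $T$ is definite, the acceleration of $c$ in $\HH^3$ is a nonzero vector normal to $T$. It is also normal to $P$. Thus $P$ is tangent to $T$ at $c(0)=o$.

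Near $c(0)$, write $P$ as the normal graph of a function $u$ over $T$, in flat coordinates centered at $o$. Then $u(0)=0$ and $du(0)=0$, and $\Hess u(0)$ is the difference of the second fundamental forms of $P$ and $T$. It is nonzero, since $P$ is minimal and $T$ has nonzero mean curvature. So the restriction of $u$ to some line through $0$ has a nondegenerate extremum at $0$. On this line there are points $p$ and $p+v$ near $0$ at which $u$ has equal values and slopes of opposite signs.

Let $a$ be the isometry that translates $T$ by $v$. By \eqref{eq:translation}, it is a limit of screw motions about $L_n$. It takes the graph of $u$ to that of $u(\,\cdot-v)$, and these graphs meet transversely over $p+v$. This again contradicts the claim.
\end{proof}

\section{Minimal surfaces with principal curvatures at most one}\label{sec:horoball}

An \emph{umbilic} of a minimal surface is a zero of $\kappa$. The second fundamental form of a minimal surface in a hyperbolic $3$-manifold is the real part of a holomorphic quadratic differential (see \cite{Uhl}). Hence the umbilics are isolated unless $\kappa\equiv0$, and a closed minimal surface of genus at least two has an umbilic. Recall also that minimal surfaces in $\HH^3$ are real analytic.

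The first half of the next proof is the classical comparison with horospheres; compare \cite{Eps} and \cite[Proposition 3.4]{FVP}. The second half is a version of the argument in \cite[\S3.2]{NSS}.

\begin{prop}\label{prop:horoball}
Let $P$ be a minimal surface immersed in $\HH^3$ with $\kappa\le1$. If a unit speed geodesic $c:\RR\to P$ stays in a closed horoball, then $P$ has no umbilic.
\end{prop}

\begin{proof}
We may assume that the horoball is $\{t\ge1\}$. The function $f=1/t$ on $\HH^3$ satisfies $|\nabla f|=f$ and $\Hess f=f\,\langle\cdot,\cdot\rangle$. The acceleration $c''$ of $c$ in $\HH^3$ is normal to $P$, and $|c''|\le\kappa\le1$. Therefore
\[
(f\circ c)''=f+\langle\nabla f,c''\rangle\ge f\,(1-|c''|)\ge0.
\]
A bounded convex function on $\RR$ is constant. So $c$ lies in a horosphere $H=\{t=t_0\}$, and equality above gives $c''=-\nabla f/f$, a unit normal to $H$. It follows that $c$ is a straight line in $H$, that $P$ is tangent to $H$ along $c$, and that $\kappa=1$ along $c$.

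Choose coordinates $z=x+iy$ so that $c$ lies over the $x$-axis. Near $c(0)$, the surface $P$ is the graph $t=u(x,y)$ of an analytic solution of the minimal surface equation
\[
(1+u_y^2)u_{xx}-2u_xu_yu_{xy}+(1+u_x^2)u_{yy}+\frac2u\,(1+u_x^2+u_y^2)=0,
\]
with $u(x,0)=t_0$ and $u_y(x,0)=0$. The equation can be solved for $u_{yy}$, so these data determine the Taylor series of $u$ at each point $(x,0)$. Neither the equation nor the data involve $x$. Hence $u$ is independent of $x$.

The Killing field $\partial_x$ is thus tangent to $P$ on an open set, and so everywhere by analyticity. It has no zeros, and its local flow on $P$ preserves $\kappa$. An umbilic would therefore lie on a curve of umbilics, which is impossible because $\kappa\not\equiv0$.
\end{proof}

\section{Mapping tori with bounded volume}\label{sec:tori}

We now combine the two propositions with the translation symmetry of the cyclic cover.

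\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails for some $g$ and $V$. Then there are surfaces $\Sigma_n\subset M_n$ as in the statement with $\kappa\le1+1/n$. By Gauss--Bonnet, $\Area(\Sigma_n)\le4\pi(g-1)$. By Proposition \ref{prop:systole} and \eqref{eq:diam}, the intrinsic diameter of $\Sigma_n$ is at most $d_0=16(g-1)/\sigma$. In particular, every point of $\Sigma_n$ is within distance $d_0$ of an umbilic.

Lift $\Sigma_n$ to a compact surface in the infinite cyclic cover $\HH^3/\pi_1(\Sigma_n)$ of $M_n$, and let $P_n\subset\HH^3$ be the preimage of this lift. Take any closed geodesic of the cyclic cover, and move it by a deck transformation to distance at least $n$ from the lift. This gives a nontrivial element $\gamma_n\in\pi_1(\Sigma_n)$ whose axis $L_n$ satisfies $d(L_n,P_n)\ge n$.

The closed geodesic of $\Sigma_n$ representing $\gamma_n$ lifts to a $\gamma_n$-invariant unit speed geodesic $c_n$ of $P_n$. The function $s\mapsto d(c_n(s),L_n)$ is periodic, so it attains a maximum $r_n\ge n$, say at $s=0$. Conjugate so that $c_n(0)=o$ and $L_n$ is in standard position. Then $c_n$ lies in $B_{w_n}$, where $w_n=1/\sinh r_n\to0$.

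Along a subsequence, $(P_n,c_n)\to(P,c)$. The surface $P$ has $\kappa\le1$, and by \eqref{eq:tube} the geodesic $c$ lies in the horoball $B_0$. Each $P_n$ has an umbilic within intrinsic distance $d_0$ of $c_n(0)$, so $P$ has an umbilic. This contradicts Proposition \ref{prop:horoball}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:drill}]
A hyperbolic Dehn filling of a finite volume hyperbolic $3$-manifold has smaller volume than that manifold \cite[Theorem 6.5.6]{Thu}. Volume is also continuous under geometric convergence within the class of finite volume hyperbolic $3$-manifolds \cite[Chapter E]{BP}. In either case, then, the volumes of the $M_k$ are bounded.

By Freedman, Hass and Scott \cite[Theorem 5.1]{FHS}, a $\pi_1$-injective least area map of a closed surface of positive genus into a closed irreducible Riemannian $3$-manifold is an embedding if it is homotopic to a nonseparating embedding. A fiber does not separate, so the area minimizers are embedded minimal surfaces, and Theorem \ref{thm:main} applies.
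\end{proof}

\section{Further remarks}\label{sec:further}

In the proof of Theorem \ref{thm:main}, the volume serves only to bound the systole of the surface. A lower bound on the injectivity radius of $M$ gives such a bound at once, since the surface is $\pi_1$-injective. The same argument, without Proposition \ref{prop:systole}, therefore proves Breslin's theorem on fibers \cite[Theorem 1]{Bre}.

As in \cite{Bre,FVP}, the constant $\mu$ comes from a compactness argument and is not explicit. Our proof does not decide whether it can be chosen independently of $g$ or of $V$.

\begin{thebibliography}{CHMR}

\bibitem[BP]{BP}
R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic geometry}, Universitext, Springer, 1992.

\bibitem[Bre]{Bre}
W.~Breslin, \emph{Principal curvatures of fibers and Heegaard surfaces}, arXiv:1002.1065.

\bibitem[CHMR]{CHMR}
P.~Collin, L.~Hauswirth, L.~Mazet and H.~Rosenberg, \emph{Minimal surfaces in finite volume non compact hyperbolic $3$-manifolds}, arXiv:1405.1324.

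\bibitem[Eps]{Eps}
C.~L. Epstein, \emph{The hyperbolic Gauss map and quasiconformal reflections}, J. Reine Angew. Math. \textbf{372} (1986), 96--135.

\bibitem[FHS]{FHS}
M.~Freedman, J.~Hass and P.~Scott, \emph{Least area incompressible surfaces in $3$-manifolds}, Invent. Math. \textbf{71} (1983), 609--642.

\bibitem[FVP]{FVP}
J.~Farre and F.~Vargas Pallete, \emph{Minimal area surfaces and fibered hyperbolic $3$-manifolds}, arXiv:2105.02631.

\bibitem[HL]{HL}
Z.~Huang and B.~Lowe, \emph{Beyond almost Fuchsian space}, arXiv:2104.11284.

\bibitem[MR]{MR}
L.~Mazet and H.~Rosenberg, \emph{Minimal surfaces near short geodesics in hyperbolic $3$-manifolds}, arXiv:1706.07742.

\bibitem[NSS]{NSS}
M.-T. Nguyen, J.-M. Schlenker and A.~Seppi, \emph{Weakly almost-Fuchsian manifolds are nearly-Fuchsian}, arXiv:2501.12277.

\bibitem[PR]{PR}
J.~P\'erez and A.~Ros, \emph{Properly embedded minimal surfaces with finite total curvature}, in: The global theory of minimal surfaces in flat spaces, Lecture Notes in Math. \textbf{1775}, Springer, 2002, 15--66.

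\bibitem[Thu]{Thu}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem[Uhl]{Uhl}
K.~K. Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic $3$-manifolds}, in: Seminar on minimal submanifolds, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 147--168.

\end{thebibliography}
\end{document}
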